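\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lam}{\Lambda}

\title{Universal translation invariant spaces\\ with and without the Daugavet equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complemented subspaces of the spaces $C_\Lam$, $\Lam\subset\Z$, in the
two basic classes for which the Daugavet equation is known to hold or to fail. There is a
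set $\Lam$ with $\Z\setminus(-\Lam)$ semi-Riesz such that $C_\Lam$ is isomorphic to
Pe{\l}czy\'nski's universal space. Every space with a boundedly complete basis is
complemented in $C_\Lam$ for some Rosenthal set $\Lam$. In particular, for a Rosenthal set
the space $C_\Lam$ can fail the Schur and the Dunford--Pettis property, and a product of two
Rosenthal sets need not be a Rosenthal set.
\end{abstract}

\section{Introduction}

For $\Lam\subset\Z$ let $C_\Lam$ and $L^\infty_\Lam$ be the spaces of continuous and of
essentially bounded functions on the circle whose spectrum lies in $\Lam$. Werner
\cite[Th.~3.7]{Wer} proved that Daugavet's identity \cite{Daug}
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|
\end{equation}
holds for all weakly compact operators on $C_\Lam$ if $\Z\setminus(-\Lam)$ is a
\emph{semi-Riesz set}, meaning that all measures with spectrum in this set are diffuse; see
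\cite{Luck} for later developments. He also observed that (\ref{DE}) fails for Sidon sets. The
reason applies to every \emph{Rosenthal set} \cite{Ros}, that is, whenever
$L^\infty_\Lam=C_\Lam$. By a theorem of Lust-Piquard \cite{LP2} these are exactly the sets for
which $C_\Lam$ has the Radon-Nikod\'ym property, so that some rank one operator violates
(\ref{DE}) in every equivalent norm \cite{Woj}.

The models for the first class are $C(\T)$ and the disk algebra, and those for the second
are $\ell^1$-sums of finite-dimensional spaces. It is natural to ask how far the general
member of either class can be from its models. Translation invariance is known to be a real
constraint: for instance, $C_\Lam$ has finite cotype only if $\Lam$ is a Sidon set \cite{BM}.
All the models have the Dunford--Pettis property, and those of the second class have the
Schur property. To our knowledge it has been open whether every $C_\Lam$ has the former
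property and whether every Rosenthal set yields the latter. A related problem, studied in
\cite{Dah}, is whether the product of two Rosenthal sets is a Rosenthal set.

We answer these three questions in the negative by showing that, as regards complemented
subspaces, there are no restrictions beyond the evident ones. Every $C_\Lam$ is separable and
has the bounded approximation property, thanks to the Fej\'er means. Conversely, one space
$C_\Lam$ from Werner's class contains complemented copies of all spaces with these two
properties (Theorem~\ref{A}). If $\Lam$ is a Rosenthal set, then $C_\Lam$ is a separable dual
space. Conversely, every separable dual space embeds into such a $C_\Lam$, and it embeds
complementably if it has the bounded approximation property (Theorem~\ref{B} and
Corollary~\ref{B1}).

The construction occupies section~2. We prescribe the Fourier transforms, on $\Lam$, of a
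family of probability measures, and this gives lower estimates in $C_\Lam$. The difficulty
is to find functions with spectrum in $\Lam$ that obey upper estimates. A function with such
a spectrum must spread along the random walks generated by the measures, and we have to keep
it away from the points at which the previously chosen functions are already large. These
points are rarely visited, and Lemma~\ref{zero} allows us to avoid them. The measures resemble
those on independent sets behind the Wiener--Pitt phenomenon \cite{GM}. We also use
Hoeffding's decomposition of functions of independent variables \cite{Hoe} and the classical
limit behaviour of Krawtchouk polynomials. The theorems are deduced in section~3.

Scalars are complex, $\T=\R/\Z$, $\gamma_\nu(y)=e^{2\pi i\nu y}$, and $|y|$ is the distance
from $y\in\T$ to $0$. The letters $I$ and $W$ denote finite intervals of positive integers.
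On scalar sequences $g=(g_m)_{m\in I}$ we use the submultiplicative norm
$$
\|g\|_I=\max_{m\in I}|g_m|+\sum_{m,m+1\in I}|g_{m+1}-g_m|.
$$
A monotone sequence in $[0,1]$ has norm at most $2$. For standard facts about bases we refer
to \cite{LT}.

\section{Sets of integers defined by random steps}

A \emph{step system} is a finite set $S$ of \emph{steps}, partitioned into classes called
\emph{types}. Each type $\tau$ carries the uniform probability, with expectation
$\E_{s\in\tau}$. A \emph{word} is a finite, possibly empty, sequence $w$ of steps; $|w|$ is
its length, and a \emph{subword} is a subsequence. All sets of words and all functions of
words are understood to be invariant under permutations. A function $F$ of words is
\emph{harmonic} if
$$
\E_{s\in\tau}F(s,w)=F(w)\qquad\text{for all types $\tau$ and all words $w$.}
$$

Put $L=3^6$. In the next proof we fix absolute constants $p_n\in(0,1)$. A sequence
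$B=(B_n)_{n\ge1}$ of sets of nonempty words is called \emph{thin} if, for all $n$, $\tau$ and
$w$, the proportion of those $s\in\tau$ for which $(s,w)\in B_n$ is at most $p_n$.

\begin{lemma}\label{zero}
If the $p_n$ are small enough, one can assign to each thin sequence $B$ a harmonic function
$F^B$ with the following properties.
\begin{itemize}
\item[\rm(a)] $F^B(\emptyset)=1$, and $F^B(w)=0$ if $w$ has a subword in $B_{|w|}$.
\item[\rm(b)] If $B^m$, $m\in I$, are thin and each $B^m_n$ increases with $m$, then
$\|(F^{B^m}(w))_{m\in I}\|_I\le L^{|w|}$. In particular, $|F^B(w)|\le L^{|w|}$.
\item[\rm(c)] If $\pi\colon S'\to S$ carries the uniform probability of each type of $S'$ to
that of a type of $S$, then $F^{\pi^{-1}B}=F^B\circ\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
On functions of words of length $n$ let $E_i$ denote averaging of the $i$th step over its
type. Put $\Delta_A=\prod_{i\in A}(\Id-E_i)$ and
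$$
\Pi=\Id-\Delta_{[1,n]}=\sum_{i=1}^n\Delta_{[1,i-1]}E_i .
$$
This is a projection, and $E_i\Pi=E_i$. Suppose that $F$ is defined and harmonic up to length
$K$. On words of length $n\le K$ put $\widehat F=\Delta_{[1,n]}F$, and for any word $w$ put
\begin{equation}\label{hoeff}
G_K(w)=\sum_{A\subset[1,|w|],\ |A|\le K}\widehat F(w_A),
\end{equation}
where $w_A$ is the subword indexed by $A$. The function $G_K$ is harmonic, since $\widehat F$
has mean zero in each variable. Expanding $\Id=\prod_i(E_i+(\Id-E_i))$ shows that $G_K=F$ up
to length $K$.

Starting from $F(\emptyset)=1$, we extend $F$ from length $K$ to length $K'$, where $(K,K')$
runs through $(0,1),(1,2),(2,4),(4,8),\dots$. Let $\chi(w)=0$ if $w$ has a subword in
$\bigcup_{l>K}B_l$, and $\chi(w)=1$ otherwise. We shall have $F=\chi F$ up to length $K'$, which
gives (a). Up to length $K$ this is already true, because $\chi$ increases with $K$.

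Let $K<n\le K'$ and assume $F$ has been defined up to length $n-1$. Write $w^i$ for $w$ with
its $i$th step deleted, and put $\chi_i(w)=\chi(w^i)$ and $q=2^{K'}\sum_{l>K}p_l$. Then
$\chi\le\chi_i$ and $E_i(\chi_i-\chi)\le q$. On words of length $n$ define
$$
\Theta Y=\sum_{i=1}^n\Delta_{[1,i-1]}E_i\bigl((\chi_i-\chi)Y\bigr),\qquad
R=\Pi(G_{n-1}-\chi G_K),
$$
\begin{equation}\label{defF}
F=\chi\cdot\Bigl(G_K+\sum_{j\ge0}\Theta^jR\Bigr).
\end{equation}
The series converges if $q$ is small. Let $\mathcal Y$ be the space of all $Y$ such that
$\Pi Y=Y$ and $E_iY=\chi_iE_iY$ for all $i$. It contains $R$, since
$E_iR=F(w^i)-E_i(\chi G_K)$ vanishes where $\chi_i$ does. For $Y\in\mathcal Y$ we have
$\Theta Y=Y-\Pi(\chi Y)\in\mathcal Y$. Hence $Y=\sum_j\Theta^jR$ satisfies $\Pi(\chi Y)=R$, so
that $\Pi F=\Pi G_{n-1}$ and $E_iF=F(w^i)$. Thus $F$ is harmonic up to length $n$. It is
permutation invariant by the formula for $\Theta$ on $\mathcal Y$. Only pointwise operations and
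averages over types have been used, and this proves (c).

For (b) we carry out the construction for all $m\in I$ at once. We measure functions by the
maximum of $\|\cdot\|_I$ over the words in question; then $\|\chi\|\le2$. The sequence
$(\chi_i-\chi)(w)$ has norm at most $4$. It vanishes unless some subword containing the $i$th
step belongs to $\bigcup_{l>K}B^{\max I}_l$. Therefore
$\|E_i((\chi_i-\chi)Y)\|\le4q\|Y\|$, and $\|\Theta\|\le2^{n+2}q\le1/2$ for small $q$.

Let $g$ be the norm of $G_K$ on words of length at most $K'$, and let $\sigma_n$ be that of
$F-\chi G_K$ on words of length $n$; thus $\sigma_K=0$. From
$$
E_iR=(F-\chi G_K)(w^i)+E_i\bigl((\chi_i-\chi)G_K\bigr)
$$
and (\ref{defF}) we get $\sigma_n\le4\|R\|\le2^{n+2}(\sigma_{n-1}+4qg)$. Hence $\sigma_n\le g$ for
all $n\le K'$ once $q$ is below a bound that depends on $K$ alone. We choose the $p_l$ so
that these requirements are met for every $K$. If $b_K$ is the norm of $F$ up to length $K$,
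then $g\le3^{K'}b_K$ by (\ref{hoeff}), and $b_{K'}\le3g$. It follows that $b_1\le9$ and
$b_{2K}\le27^Kb_K$, so $b_K\le27^K$ when $K$ is a power of $2$. Consequently
$b_n\le27^{2n}=L^n$ for all $n$.
\end{proof}

Next we turn functions of words into functions on $\T$. Assume that $S$ is the disjoint union
of a \emph{positive} part $S^+$ and a \emph{negative} part $S^-$, both unions of types, which are
exchanged by an involution $s\mapsto\bar s$ mapping types onto types. Let $H\subset\T$ be a
finite subgroup and let $t\colon S\to H$ satisfy $t(\bar s)=-t(s)$. For a word we put
$t(w)=\sum_{s\in w}t(s)$, counting repetitions. An \emph{exponential} is a function
$$
\Xi(y;w)=\gamma_\nu(y)\prod_{s\in w}r(s),\qquad\text{where }\ |r(s)|\le\tfrac14,\quad
r(\bar s)=\overline{r(s)}.
$$
We write $\Xi[\tau]=\E_{s\in\tau}\gamma_\nu(t(s))r(s)$. A \emph{relation} is an equation
$b_0+\sum_\tau b_\tau\Xi[\tau]=0$ with given scalar coefficients.

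\begin{lemma}\label{real}
Let finitely many relations be given, and finitely many functions $D(y;w)$, each of them a
uniform limit of linear combinations of exponentials that satisfy these relations. Let
$\delta,\rho>0$ and $K,R\in\N$. Then there are
\begin{itemize}
\item an $N\in\N$ and points $z(s,u)=-z(\bar s,u)\in\T$ $(s\in S$, $1\le u\le N)$ of finite
order with $|z(s,u)|<\rho$,
\item probabilities $\PP_y$ $(y\in\T)$ on a finite set of words, continuous and $H$-periodic
in $y$, with $\PP_0(\emptyset)=1$ and with expectations denoted by $\E_y$,
\item a finite set $\Lam'\subset\{\lambda\in\Z\colon|\lambda|>R\}$
\end{itemize}
such that the following statements hold.
\begin{itemize}
\item[\rm(a)] For $s\in S$, $y\in\T$ and $1\le k\le K$,
$$
\E_u\sup_{|\Psi|\le1}\Bigl|\E_{y+z(s,u)}\bigl[\one_{|w|=k}\Psi(w)\bigr]
-\E_y\bigl[\one_{|w|=k-1}\Psi(s,w)\bigr]\Bigr|\le\delta .
$$
\item[\rm(b)] Each function $y\mapsto\E_yD(y;w)$ is within $\delta$ of an element of
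$C_{\Lam'}$.
\item[\rm(c)] Put $M_\tau g(y)=\E_{s\in\tau}\E_u\,g(y+t(s)+z(s,u))$. For each of the
relations and all $g\in C_{\Lam'}$ we have $\|b_0g+\sum_\tau b_\tau M_\tau g\|\le\delta\|g\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the functions $D$ are combinations of finitely many such exponentials.
Let $\omega=e^{2\pi i/3}$ and let $N$ be a large multiple of $3$. We normalise a vector
$\zeta\in\Z_3^N$ by subtracting its most frequent entry from all entries, ties being settled by
a fixed rule. Let $p(\zeta)$ and $p'(\zeta)$ be the numbers of entries $1$ and $-1$ after
normalisation. Their sum is the Hamming distance from $\zeta$ to the constant vectors.

Let $r\in\C$, $|r|\le1/4$. The numbers $\pi_j=(1+2\operatorname{Re}(r\omega^{-j}))/3$,
$j\in\Z_3$, lie in $[1/6,1/2]$, add up to $1$, and satisfy $\sum_j\pi_j\omega^j=r$. Choose
multiples $N_j$ of $3$ with sum $N$ such that $N_j/N\to\pi_j$ as $N\to\infty$, and put
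$r^{(N)}=\sum_jN_j\omega^j/N$. Let $\chi$ be uniformly distributed over the vectors in $\Z_3^N$
with $N_j$ entries equal to $j$, and let $\psi_r(\zeta)=\E\,\omega^{\langle\chi,\zeta\rangle}$. We
claim that
\begin{equation}\label{kraw}
\max_\zeta\bigl|\psi_r(\zeta)-r^{p(\zeta)}\bar r^{\,p'(\zeta)}\bigr|\to0\qquad(N\to\infty).
\end{equation}
Since $\sum_u\chi_u=0$, we may take $\zeta$ normalised. Any fixed number of entries of $\chi$
are asymptotically independent with law $(\pi_j)$, and this settles the case of bounded
$p+p'$. If $p+p'\ge2l$, there are $l$ disjoint pairs of indices on each of which $\zeta$ takes two
different values; indeed, $\zeta$ is constant off a maximal family of such pairs. Average over
the transpositions of these pairs. Each pair on which $\chi$ also takes two values contributes
a factor of modulus $|1+\omega|/2=1/2$. Hence $|\psi_r(\zeta)|$ is bounded by a quantity
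independent of $\zeta$ which tends to $(\frac12+\frac12\sum_j\pi_j^2)^l\le(3/4)^l$. This proves
(\ref{kraw}).

With $\zeta=(\zeta_s)_{s\in S^+}\in(\Z_3^N)^{S^+}$ we associate the word $w(\zeta)$ that contains
each $s\in S^+$ exactly $p(\zeta_s)$ times and $\bar s$ exactly $p'(\zeta_s)$ times. Enumerate the
pairs $(s,u)$, $s\in S^+$, as $i=1,2,\dots$. Put $q_i=|H|Q^i$, where $Q$ is a multiple of $3$ to
be chosen after $N$, and let $z(s,u)=1/(3q_i)$. The function
$\kappa=|1+\gamma_1+\gamma_2|^2/9$ satisfies $\kappa(0)=1$ and $\sum_{j\in\Z_3}\kappa(x-j/3)=1$.
Given $y$, let the entries $\zeta_i$ be independent, with $\zeta_i=j$ having probability
$\kappa(q_iy-j/3)$. Let $\PP_y$ be the law of $w(\zeta)$.

(a) Up to $O(1/Q)$ in total variation, replacing $y$ by $y\pm1/(3q_i)$ amounts to adding $\pm1$
to $\zeta_i$. If $|w(\zeta)|>k+1$, then $\zeta$ contributes to neither of the two expectations.
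Otherwise, for $N>2K+4$ and for all but at most $K+1$ values of $u$, the altered vector has the
word $(s,w(\zeta))$. So the left hand side in (a) is at most $2(K+1)/N+O(1/Q)$.

(b) By (\ref{kraw}), $\E_y\Xi(y;w)$ is approximated, uniformly in $y$ and $Q$, by the
expectation of $\gamma_\nu(y)\prod_{s\in S^+}\psi_{r(s)}(\zeta_s)$. The expectation of
$\omega^{j\zeta_i}$ is a combination of the $\gamma_{lq_i}(y)$ with $|l|\le2$ and
$l\equiv j\bmod3$. The approximating function thus has its spectrum in the set of all
\begin{equation}\label{freq}
\lambda=\nu+\sum_il_iq_i,\qquad|l_i|\le2,
\end{equation}
such that, for each $s\in S^+$, the residues of $(l_{(s,u)})_u$ occur with the multiplicities
$N_j$ belonging to $r(s)$. Let $\Lam'$ be the union of these sets over our exponentials. Its
cardinality is bounded independently of $Q$. As the $l_i$ are not all zero, $|\lambda|>R$ for
large $Q$.

(c) Consider translation by $1/|H|$ and the operators $g\mapsto\E_ug(\cdot+z(s,u))$, $s\in S$.
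These are commuting contractions. Their joint eigenvalue at the character (\ref{freq}) is
$(\gamma_\nu(1/|H|),(r(s)^{(N)})_s)+O(1/Q)$, where we put
$r(\bar s)^{(N)}=\overline{r(s)^{(N)}}$ for $s\in S^+$. Let $v_1,\dots,v_J$ be the distinct
points $(\gamma_\nu(1/|H|),r)$ which occur, and let $v_j^{(N)}\to v_j$ be the corresponding
points formed with $r^{(N)}$. For large $N$ there are polynomials $A_j$ with
$A_j(v^{(N)}_{j'})=\delta_{jj'}$ whose degrees and coefficients are bounded independently of
$N$. Substituting our contractions, we obtain operators $A_j$ with norms bounded
independently of $N$ and $Q$.

At the characters belonging to $v_j$, the operator $b_0\Id+\sum_\tau b_\tau M_\tau$ has
eigenvalues $\eta_j+O(1/Q)$, where $\eta_j\to0$ as $N\to\infty$ because of the relation. Choose
$N$ so large that $\sum_j|\eta_j|\,\|A_j\|\le\delta/2$ for all $Q$. On $C_{\Lam'}$ our operator
differs from $\sum_j\eta_jA_j$ by an operator of norm $O(|\Lam'|/Q)$, and (c) follows for large
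$Q$.
\end{proof}

For the rest of this section $X$ is a Banach space with a basis $(e_m)$ and coordinate
functionals $(e_m^*)$. After renorming we may assume that $\|e_m\|=1$ and that the coordinate
projections $P_I$ onto intervals have norm $1$. Abel summation gives
\begin{equation}\label{abel}
\Bigl\|\sum_{m\in I}g_mc_me_m^*\Bigr\|\le\|g\|_I\,\Bigl\|\sum_{m\in I}c_me_m^*\Bigr\| .
\end{equation}
Put $a=1/(64L)$ and fix a decreasing sequence of numbers $\delta_m>0$ such that
\begin{equation}\label{delta}
\sum_m\delta_m\le\frac a{12},\qquad\sum_{m>n}\delta_m\le\frac{a^np_n}{24}\quad(n\ge1).
\end{equation}

We shall apply Lemma~\ref{real} once for each $m=1,2,\dots$, with a group $H_m$ and a step
system $S_m$. The resulting objects will be called $N_m$, $z_m$, $\PP_{m,y}$, $\E_{m,y}$ and
$\Lam_m$. The positive types of $S_m$, said to have \emph{depth} $m$, are labelled by two kinds
of data.
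\begin{itemize}
\item A \emph{functional type} is given by numbers $c_l\in2^{-l-2}(\Z+i\Z)$, $l\le m$, with
$\|\sum_{l\le m}c_le_l^*\|\le1$. Its \emph{weight} is $\beta=c_m$. The type $(0,\dots,0,1)$ is
denoted by $\tau_m$.
\item A \emph{window type} is given by a partition of $[1,m]$ into intervals $W$, called
windows, together with numbers $\alpha_W\in[0,1]\cap2^{-\min W}\Z$ and \emph{jumps}
$x_W\in H_{\min W}$, such that
\begin{equation}\label{adm}
\sum_W\alpha_W\|P_Wx\|\le\|x\|\qquad\forall x\in X.
\end{equation}
Its weight $\beta$ is the number $\alpha_W$ of the last window.
\end{itemize}
Each positive type has a negative copy, with the conjugate numbers $c_l$, or with the same
windows and numbers $\alpha_W$ and the opposite jumps. For a functional type we agree that there
is a single window $W=[1,m]$, with $\alpha_W=1$ and $x_W=0$. The construction has two versions:
one \emph{with windows}, in which both kinds of types are used, and one \emph{without windows},
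in which only functional types are used. Unless stated otherwise, what follows applies to both.

A step of type $\tau$ is a tuple $s=(\tau,u_1,\dots,u_{m-1})$ with $1\le u_l\le N_l$. It has the
weight $\beta(s)$ of its type, and $\bar s=(\bar\tau,u_1,\dots,u_{m-1})$. Types, steps and words
can be truncated to any depth $l\le m$; we write $\tau|l$, $s|l$ and $w|l$. The position of a step
of depth $m$ is
$$
t(s)=\sum_Wx_W+\sum_{l<m}z_l(s|l,u_l).
$$
An interval \emph{fits} a word if it lies in a single window of each of its steps. A word is
\emph{simple} if it contains exactly one step of functional type and this step is positive.

\begin{lemma}\label{expo}
Let $\varphi\in C(\T)$ and let $F$ be harmonic on $S_m$ with $|F(w)|\le L^{|w|}$. Then
\begin{equation}\label{D}
D(y;w)=\one_{w\ \mathrm{simple}}\;\varphi(y-t(w))\,F(w)\prod_{s\in w}a\beta(s)
\end{equation}
is a uniform limit of linear combinations of exponentials that satisfy
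\begin{equation}\label{rel}
\begin{aligned}
\Xi[\tau]&=a\beta(\tau)&&\text{for all positive window types }\tau,\\
\Xi[\tau]&=\beta(\tau)\,\Xi[\tau_m]&&\text{for all positive functional types }\tau.
\end{aligned}
\end{equation}
In the version without windows the same is true of $D'(y;w)=\varphi(y)\one_{w=\emptyset}$.
\end{lemma}

\begin{proof}
We may assume that $\varphi=\gamma_\nu$. We first approximate $F$ in the norm
$\sup_wa^{|w|}|F(w)|$. The functions $G_K$ from (\ref{hoeff}) converge to $F$ in this norm, since
they agree with $F$ up to length $K$ and are bounded by $(3L)^{|w|}$.

Let $V$ be the real space of all $\xi\colon S_m\to\C$ which have mean zero on each type and satisfy
$\xi(\bar s)=\overline{\xi(s)}$. Its complex span consists of all functions with mean zero on each
type. By polarisation, $\widehat F$ is, on words of length $k$, a linear combination of tensor
powers $\xi^{\otimes k}$ with $\xi\in V$. Now $\sum_{|A|=k}\xi^{\otimes k}(w_A)$ is the $k$th
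Taylor coefficient at $0$ of $x\mapsto\prod_{s\in w}(1+x\xi(s))$. This map is analytic near $0$
for our norm, so the coefficient is a limit of difference quotients with small real $x$. Hence
it is enough to treat $F(w)=\prod_{s\in w}(1+\xi(s))$ with $\xi\in V$, $|\xi|\le1$.

For $|\theta|\le1$ let $\theta(s)$ be $\theta$ on positive functional steps, $\bar\theta$ on
negative functional steps, and $1$ on window steps. Let $\Xi_\theta$ be the exponential with
$$
r(s)=\overline{\gamma_\nu(t(s))}\;a\beta(s)\,\theta(s)\,(1+\xi(s)).
$$
It satisfies (\ref{rel}), and it depends continuously on $\theta$ in the uniform norm. On a word
with $p$ positive and $p'$ negative functional steps, the dependence on $\theta$ is through the
factor $\theta^p\bar\theta^{p'}$. Therefore
$\rho^{-1}\int_\T\Xi_{\rho\gamma_1(x)}\,\overline{\gamma_1(x)}\,dx\to D$ uniformly as
$\rho\to0$. If there are no window steps, then $D'=\Xi_0$.
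\end{proof}

We now describe the induction. Level $l$ produces, besides the objects named above, a function
$\varphi_l\colon\T\to[0,1]$ and a harmonic function $F_l$ on $S_l$ with $|F_l(w)|\le L^{|w|}$. Put
$g_l(y)=\varphi_l(y)\PP_{l,y}(\emptyset)$. Let $k\ge0$ and let $v$ be a word of steps of depth at
least $l$. Denote by $c_l(v)$ the product of the numbers $c_l$ of its functional steps, and put
$$
d_l^k(y;v)=c_l(v)\,\E_{l,y}\Bigl[\one_{|w|=k}\,\one_{(w,v)\ \mathrm{simple}}\;
\varphi_l(y-t(w))\,F_l(w,v|l)\prod_{s\in w}a\beta(s)\Bigr].
$$
This is a continuous function of $y$, and
\begin{equation}\label{triv}
|d_l^k(y;v)|\le a^kL^{k+|v|}.
\end{equation}
For an interval $I$ which fits $v$ we put
$$
\Phi_I^k(y;v)=\sum_{l\in I}d_l^k(y;v)\,e_l^*\in X^*,\qquad\text{and we let}\qquad
b(k,n)=(8a)^k(4L)^n.
$$
Suppose the levels $l<m$ are complete. Level $m$ consists of three choices.

\smallskip
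(I) Choose $0<\eps_m\le\eps_{m-1}/2$, where $\eps_0=1$, so that a translation by at most $\eps_m$
changes
\begin{itemize}
\item each $d_l^k(\cdot\,;v)$ with $l<m$ and $k+|v|\le m$ by at most $\delta_m/m$,
\item each $g_l$ with $l<m$ by at most $\delta_m$,
\item each $g\in C_{\Lam_1\cup\dots\cup\Lam_{m-1}}$ by at most $\delta_m\|g\|$.
\end{itemize}
Let $H_m$ be an $\eps_m$-dense finite subgroup of $\T$ which contains the earlier groups and all
the points $z_l(s,u)$, $l<m$. This determines $S_m$ and $t\colon S_m\to H_m$. Let
$\varphi_m\colon\T\to[0,1]$ be continuous, with $\varphi_m(0)=1$ and support in $[-\eps_m,\eps_m]$.

\smallskip
(II) Let $B_n^m$ consist of those words $w$ over $S_m$, of length $k\in[1,n]$, for which there are
an $m'\in(n,m]$ such that $[m',m]$ fits $w$, a word $v$ of length $n-k$ over $S_{m'-1}$, and an
interval $I\subset[1,m'-1]$ fitting $v$, with
\begin{equation}\label{bad}
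\bigl\|\Phi_I^k\bigl(t(w|m');v\bigr)\bigr\|>b(k,n)/2 .
\end{equation}
Lemma~\ref{main} below shows that $B^m=(B^m_n)_n$ is thin. Let $F_m=F^{B^m}$.

\smallskip
(III) Let $D_m$ be the function (\ref{D}) formed with $\varphi_m$ and $F_m$. Apply
Lemma~\ref{real} to $D_m$ and the relations (\ref{rel}); in the version without windows include
the function $\varphi_m(y)\one_{w=\emptyset}$ as well. Take $\delta=\delta_m$ and $K=m$. Take $R$
at least twice as large as the modulus of every element of $\Lam_1\cup\dots\cup\Lam_{m-1}$. Take
$\rho\le\eps_m/(2m)$ so small that translations by at most $\rho$ change $\varphi_m$ by at most
$\delta_m$. Finally choose $f_m\in C_{\Lam_m}$ within $\delta_m$ of
\begin{equation}\label{dm}
d_m(y)=\E_{m,y}D_m(y;w)=\sum_{k\ge1}d_m^k(y;\emptyset).
\end{equation}

We record a consequence of these choices. If $s$ is a step of depth $m$, $l<m$ and $y\in\T$, then
\begin{equation}\label{split}
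y+t(s)=y_W+t(s|l)+z_l(s|l,u_l)+x\qquad\text{with }|x|\le\eps_{l+1},
\end{equation}
where $W$ is the window containing $l$ and $y_W=y+\sum_{W'>W}x_{W'}$. The point $y_W$ depends on
$s$ only through its type.

\begin{lemma}\label{main}
For every $m$ the sequence $B^m$ is thin. Moreover,
\begin{equation}\label{bound}
\|\Phi_I^k(y;v)\|\le b(k,k+|v|)
\end{equation}
for all $y\in\T$, $k\ge0$, words $v$, and intervals $I\subset[1,m]$ fitting $v$.
\end{lemma}

\begin{proof}
Assume both assertions for the levels before $m$. We prove first that $B^m$ is thin, so that
level $m$ can be completed. Fix $1\le k\le n<m$, a type $\tau$ of depth $m$ and a word $w'$ over
$S_m$ of length $k-1$. Put $y=t(w')$ and $b=b(k,n)$, and note that $b\ge a^nL^n$. For $s\in\tau$
and $l<m$, with $W$ the window of $\tau$ containing $l$, let
$$
\eta_l(s)=\max_{|v|=n-k}\bigl|d_l^k(y+t(s);v)-a\alpha_W\,d_l^{k-1}(y_W;(s,v))\bigr| .
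$$
By (\ref{triv}), $\sum_{l\le n}\eta_l(s)\le2na^kL^n\le b/8$. We claim that
\begin{equation}\label{eta}
\E_{s\in\tau}\,\eta_l(s)\le3L^n\delta_l\qquad(n<l<m).
\end{equation}
Insert (\ref{split}) into $d_l^k(\cdot\,;v)$. Omitting $x$ causes an error of at most
$\delta_{l+1}$. Omitting $z=z_l(s|l,u_l)$ from the argument of $\varphi_l$ causes an error of at most
$L^n\delta_l$. By $H_l$-periodicity we are left with $\E_{l,y_W+z}[\one_{|w|=k}\Psi(w)]$, where
$$
\Psi(w)=c_l(v)\,\one_{(w,v)\ \mathrm{simple}}\;\varphi_l\bigl(y_W+t(s|l)-t(w)\bigr)\,
F_l(w,v|l)\prod_{s'\in w}a\beta(s').
$$
This function is bounded by $L^n$, and
$$
\E_{l,y_W}\bigl[\one_{|w|=k-1}\Psi(s|l,w)\bigr]=a\alpha_W\,d_l^{k-1}(y_W;(s,v)).
$$
Given $s|l$, the index $u_l$ is uniformly distributed. So Lemma~\ref{real}(a) yields (\ref{eta}).

Now let $|v|=n-k$ and let $I\subset[1,m-1]$ fit $v$. Then $I\cap W$ fits $(s,v)$ for each window
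$W$ of $\tau$. By (\ref{adm}), which also holds for functional types, and the induction hypothesis,
$$
\Bigl\|\sum_Wa\alpha_W\,\Phi_{I\cap W}^{k-1}(y_W;(s,v))\Bigr\|\le a\,b(k-1,n)=b/8 .
$$
Hence, simultaneously for all such $v$ and $I$,
\begin{equation}\label{typ}
\|\Phi_I^k(y+t(s);v)\|\le b/4+\sum_{n<l<m}\eta_l(s).
\end{equation}

Suppose that $w=(s,w')\in B_n^m$, and take $m'$, $v$ and $I$ as in (\ref{bad}). Since $[m',m]$ fits
$w$, the points $t(w|m')$ and $t(w)=y+t(s)$ involve the same jumps. They therefore differ by at
most $n\sum_{l\ge m'}\eps_l/(2l)\le\eps_{m'}$. By (I) and (\ref{delta}), the left hand side of
(\ref{typ}) exceeds $b/2-\delta_{m'}\ge3b/8$. Thus $\sum_{n<l<m}\eta_l(s)>b/8$. By Markov's
inequality, (\ref{eta}) and (\ref{delta}), the probability of this event is at most
$24L^nb^{-1}\sum_{l>n}\delta_l\le p_n$. As $B_n^m$ is empty for $n\ge m$, the sequence $B^m$ is thin.

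We turn to (\ref{bound}), where we may assume that $\max I=m$ and that $v$ is a word over $S_m$. Put
$n=k+|v|$ and $b=b(k,n)$.

Let $k\ge1$. If $m\le n$, then (\ref{triv}) gives the bound $na^kL^n\le b$. If $d_m^k(y;v)=0$, the
induction hypothesis applies. In the remaining case there is a word $w$ of length $k$ with
$|y-t(w)|\le\eps_m$ and $F_m(w,v)\ne0$. By Lemma~\ref{zero}(a), $w\notin B_n^m$. Taking $m'=m$ in
(II) we see that $\|\Phi^k_{I\setminus\{m\}}(t(w);v)\|\le b/2$, and so
$$
\|\Phi_I^k(y;v)\|\le b/2+\delta_m+a^kL^n\le b .
$$

Let $k=0$. There is nothing to prove unless $v$ is simple, and then $n\ge1$ and
$$
\Phi_I^0(y;v)=\sum_{l\in I}g_l(y)\,F_l(v|l)\,c_l(v)\,e_l^*,\qquad
\Bigl\|\sum_{l\in I}c_l(v)e_l^*\Bigr\|\le1 .
$$
If $g_{l'}(y)\ne0$ for some $l'>l$, then $|y|\le\eps_{l+1}$, and hence $g_l(y)\ge1-\delta_{l+1}$
because $g_l(0)=1$. So $(g_l(y))_{l\in I}$ has $\ell^1$-distance at most $\sum_l\delta_l$ from a
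monotone sequence in $[0,1]$, and its norm $\|\cdot\|_I$ is at most $3$. Next let $S'$ be the union of
the types of the steps of $v$, and pull the thin sequences $B^l$, $l\in I$, back to $S'$ by
truncation. The interval $I$ fits every word over $S'$, so by (II) the pulled back sets increase
with $l$. Parts (b) and (c) of Lemma~\ref{zero} give $\|(F_l(v|l))_{l\in I}\|_I\le L^n$. By
(\ref{abel}), $\|\Phi_I^0(y;v)\|\le3L^n\le b$.
\end{proof}

The construction is now complete, and we put $\Lam=\bigcup_m\Lam_m$. For $h\in L^\infty_\Lam$ let
$h_m$ be the part of its Fourier series carried by $\Lam_m$, and let $h_W=\sum_{m\in W}h_m$. By the
choice of $R$ in (III), $h_{[1,m]}$ is a de la Vall\'ee Poussin mean of $h$. Consequently
\begin{equation}\label{vp}
\|h_{[1,m]}\|\le3\|h\|,\qquad\|h_m\|\le6\|h\| .
\end{equation}
Put $\ell_m(h)=(M_{\tau_m}h_m)(0)$, so that $|\ell_m(h)|\le6\|h\|$.

\begin{lemma}\label{lower}
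Let $h=h_{[1,M]}\in C_\Lam$. For every positive functional type of depth $M+1$,
\begin{equation}\label{low1}
\Bigl|\sum_{m\le M}c_m\ell_m(h)\Bigr|\le2\|h\| .
\end{equation}
In the version with windows we have, for every positive window type of depth $M+1$ and with
$y_W=\sum_{W'>W}x_{W'}$,
\begin{equation}\label{low2}
a\,\Bigl|\sum_W\alpha_W\,h_W(y_W)\Bigr|\le2\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be the type, let $m\le M$ and let $W$ be the window containing $m$. By (\ref{split}) and
(I), $\E_{s\in\tau}h_m(t(s))$ is within $\delta_m\|h_m\|$ of $(M_{\tau|m}h_m)(y_W)$. By
Lemma~\ref{real}(c) and (\ref{rel}), the latter number is within $\delta_m\|h_m\|$ of $c_m\ell_m(h)$
in the first case and of $a\alpha_Wh_m(y_W)$ in the second. Sum over $m$. The total error is at most
$12\|h\|\sum_m\delta_m\le\|h\|$, and $|\E_{s\in\tau}h(t(s))|\le\|h\|$.
\end{proof}

\section{Applications}

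We begin with the conclusion common to both versions of the construction.

\begin{prop}\label{compl}
The functions $f_m$ are equivalent to the basis $(e_m)$ of $X$ and span a complemented subspace
of $C_\Lam$.
\end{prop}

\begin{proof}
By (\ref{dm}) and Lemma~\ref{main}, for all $y$ and $M$,
$$
\Bigl\|\sum_{m\le M}d_m(y)e_m^*\Bigr\|\le\sum_{k\ge1}b(k,k)=\sum_{k\ge1}2^{-k}=1 .
$$
Since $\|f_m-d_m\|\le\delta_m$, the assignment $Je_m=f_m$ defines an operator
$J\colon X\to C_\Lam$ of norm at most $2$.

Let $h=h_{[1,M]}$ and $\|\sum_{m\le M}c_me_m^*\|\le1/2$. Changing each $c_m$ by at most $2^{-m-2}$
and appending $c_{M+1}=0$, we obtain a functional type. So (\ref{low1}) gives
$|\sum_mc_m\ell_m(h)|\le(2+6/4)\|h\|$, and therefore
\begin{equation}\label{proj}
\Bigl\|\sum_m\ell_m(h)e_m\Bigr\|\le7\|h\| .
\end{equation}

Next we compute $\ell_m(f_m)$. Lemma~\ref{real}(a) with $y=0$ and $k=1$ shows that, on average over
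$u$, the measure $\PP_{m,t(s)+z_m(s,u)}$ gives mass at least $1-\delta_m$ to the one-letter word
$(s)$. As $|D_m|\le1$, the number $(M_{\tau_m}d_m)(0)$ is within $2\delta_m$ of
$$
\E_{s\in\tau_m}\E_u\,\varphi_m(z_m(s,u))\,aF_m(s).
$$
This in turn is within $\delta_m$ of $aF_m(\emptyset)=a$. Thus $|\ell_m(f_m)-a|\le4\delta_m\le a/3$,
and $\sum_m|1/\ell_m(f_m)-1/a|<\infty$. Together with (\ref{proj}) this shows that
$$
Qh=\sum_m\frac{\ell_m(h)}{\ell_m(f_m)}\,e_m
$$
extends from the trigonometric polynomials to a bounded operator $Q\colon C_\Lam\to X$. Clearly
$QJ=\Id$.
\end{proof}

Let $U$ be Pe{\l}czy\'nski's universal space \cite{Pel1}. It has a basis, it is isomorphic to the
$\ell^2$-sum of countably many copies of itself, and it contains a complemented copy of every
separable space with the bounded approximation property \cite{JRZ,Pel2}.

\begin{theo}\label{A}
There is a set $\Lam\subset\Z$ such that $\Z\setminus(-\Lam)$ is a semi-Riesz set and $C_\Lam$ is
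isomorphic to $U$. Thus all weakly compact operators on $C_\Lam$ satisfy the Daugavet equation
{\rm(\ref{DE})}, and a Banach space is isomorphic to a complemented subspace of $C_\Lam$ if and only
if it is separable and has the bounded approximation property.
\end{theo}

\begin{proof}
Apply the construction without windows to $X=U$. By Proposition~\ref{compl} and the Fej\'er means,
each of the spaces $U$ and $C_\Lam$ is isomorphic to a complemented subspace of the other.
Pe{\l}czy\'nski's decomposition method shows that they are isomorphic.

By (III), the function $g_m$ is within $\delta_m$ of an element of $C_\Lam$, and so are its
translates. Moreover $0\le g_m\le1$ and $g_m\to\one_{\{0\}}$ pointwise. A measure $\mu$ with spectrum
in $\Z\setminus(-\Lam)$ annihilates $C_\Lam$, whence $\mu(\{x\})=\lim_m\int g_m(y-x)\,d\mu(y)=0$ for
every $x$. So $\Z\setminus(-\Lam)$ is semi-Riesz, and (\ref{DE}) follows from \cite[Th.~3.7]{Wer}.
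\end{proof}

It is pointed out in \cite{Wer} that the Daugavet equation forces a projection with nonzero reflexive
kernel to have norm at least $2$, but that on $C(K)$-spaces and $L^1$-preduals such a kernel is
always finite-dimensional. On the space of Theorem~\ref{A}, every separable reflexive space with
the bounded approximation property occurs, up to isomorphism, as such a kernel.

We now come to the sets for which the Daugavet equation fails.

\begin{theo}\label{B}
Every Banach space with a boundedly complete basis is isomorphic to a complemented subspace of
$C_\Lam$ for some Rosenthal set $\Lam\subset\Z$.
\end{theo}

\begin{proof}
Apply the construction with windows to the given space $X$. In view of Proposition~\ref{compl} it
remains to prove that $\sum_mh_m$ converges uniformly for every $h\in L^\infty_\Lam$. Otherwise there
are $\eta>0$ and intervals $W_1<W_2<\dots$ with $\|h_{W_j}\|\ge\eta$. Passing to a subsequence and
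multiplying $h$ by a unimodular constant, we may assume that
$\max\operatorname{Re}h_{W_j}\ge\frac23\|h_{W_j}\|$. By (I), every coset of $H_{\max W_j+1}$ then
contains a point at which $\operatorname{Re}h_{W_j}\ge\eta/2$.

Since the basis is boundedly complete, $X$ is the dual of the closed span of the $e_m^*$. The
functions $x\mapsto\|P_{W_j}x\|$ on the unit ball of $X$ are weak$^*$ continuous and uniformly
bounded, and they tend to $0$ pointwise. They are therefore weakly null in the space of continuous
functions on this compact set. By Mazur's theorem, for each $N\in\N$ there are numbers
$\sigma_1,\dots,\sigma_J\ge0$ with
$$
\sum_j\sigma_j=N,\qquad\sum_j\sigma_j\|P_{W_j}x\|\le\|x\|\quad\forall x\in X.
$$
In particular $\sigma_j\le1$. Round $\sigma_j$ down to a multiple $\alpha_{W_j}$ of $2^{-\min W_j}$; then
$\sum_j\alpha_{W_j}\ge N-1$.

Let $M=\max W_J$, and complete $W_1,\dots,W_J$ to a partition of $[1,M+1]$ by intervals $W$ with
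$\alpha_W=0$. The jump of the window following $W_j$ may be any element of $H_{\max W_j+1}$. Choosing
the jumps from right to left, we can thus arrange that $\operatorname{Re}h_{W_j}(y_{W_j})\ge\eta/2$ for
all $j\le J$. We have defined a positive window type of depth $M+1$. Applying (\ref{low2}) to
$h_{[1,M]}$ and using (\ref{vp}), we obtain
$$
a(N-1)\eta/2\le6\|h\| .
$$
For large $N$ this is a contradiction.
\end{proof}

\begin{cor}\label{B1}
Let $Y$ be a Banach space.
\begin{itemize}
\item[\rm(a)] $Y$ embeds isomorphically into $C_\Lam$ for some Rosenthal set $\Lam\subset\Z$ if and
only if it embeds into a separable dual space.
\item[\rm(b)] $Y$ embeds complementably into $C_\Lam$ for some Rosenthal set $\Lam\subset\Z$ if and
only if it embeds complementably into a separable dual space with the bounded approximation
property.
\end{itemize}
\end{cor}

\begin{proof}
For a Rosenthal set, $C_\Lam=L^\infty_\Lam$ is weak$^*$ closed in $L^\infty(\T)$. It is thus a separable
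dual space with the bounded approximation property, and the conditions are necessary.

Conversely, let $Z^*$ be separable. Then $Z$ is a quotient of a space with a shrinking basis
\cite{DFJP}. If $Z^*$ has the bounded approximation property, then $Z$ is even isomorphic to a
complemented subspace of a space with a shrinking basis \cite{JRZ}. The dual of a space with a
shrinking basis has a boundedly complete basis, so Theorem~\ref{B} applies.
\end{proof}

In particular, every separable reflexive space embeds into $C_\Lam$ for some Rosenthal set $\Lam$.

\begin{cor}\label{B2}
There is a Rosenthal set $\Lam\subset\Z$ with the following properties.
\begin{itemize}
\item[\rm(a)] $C_\Lam$ contains a complemented copy of $\ell^2$. Hence it has neither the Schur
property nor the Dunford--Pettis property.
\item[\rm(b)] $C_\Lam$ is not weakly sequentially complete.
\item[\rm(c)] $C_{\Lam\times\Lam}(\T^2)$ contains a copy of $c_0$. Hence $\Lam\times\Lam$ is not a
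Rosenthal subset of $\Z^2$.
\end{itemize}
\end{cor}

\begin{proof}
James's space has a boundedly complete basis and is not weakly sequentially complete. Applying
Theorem~\ref{B} to its direct sum with $\ell^2$ gives (a) and (b). Let $(u_n)\subset C_\Lam$ be
equivalent to the unit vector basis of $\ell^2$. Then $\sup_y\sum_n|u_n(y)|^2<\infty$, and so
$$
\sup_{x,y}\sum_n|u_n(x)u_n(y)|<\infty,\qquad\text{whereas}\qquad\inf_n\|u_n\otimes u_n\|>0 .
$$
By the Bessaga--Pe{\l}czy\'nski theorem, $C_{\Lam\times\Lam}(\T^2)$ contains $c_0$. A separable dual
space cannot do so.
\end{proof}

The failure of the Schur property is essential for (c), since Lust-Piquard \cite{LP1} proved that
injective tensor products of Schur spaces are Schur spaces. Daher \cite{Dah} gave a sufficient
condition, in terms of weak sequential completeness, for a product of two Rosenthal sets to be a
Rosenthal set. Corollary~\ref{B2} shows that some additional hypothesis is needed.

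\end{document}
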